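\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Unsmearing the Deformed and Resolved Conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The NS5-brane solutions that McOrist and Royston obtained from the resolved and deformed conifold are smeared on a transverse circle and are not asymptotically flat. We prove that any web of NS5-branes on algebraic curves in $\C^2$ has an asymptotically flat solution which is localised on the circle and smooth away from the branes. We then compute exactly what its Kaluza--Klein modes add to the volume of the T-dual threefold. The answer is the four-loop $\zeta(3)$ term together with the full genus zero worldsheet instanton sum, with the correct normalisation. For the resolved conifold it is $4\pi^3\ell_s^6\re[\Li_3(q)+t\Li_2(q)]$, where $t=-\log|q|$ is the separation of the branes in units of the circle radius. For the deformed conifold it is $4\pi^3\ell_s^6\zeta(3)$.
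\end{abstract}

\tableofcontents

\section{Introduction}

T-duality relates webs of NS5-branes to Calabi--Yau threefolds with a circle action \cite{BSV}, and many brane constructions of gauge theories rest on this relation. Within supergravity it can be applied only after the branes are smeared around the duality circle. For a straight brane we know what smearing discards: a tower of Kaluza--Klein modes \cite{GHM}, which Tong identified with worldsheet instantons \cite{Tong,HJ}. That case is governed by a linear equation, and its dual, Taub--NUT space, has no holomorphic spheres. Our aim is to treat curved and intersecting branes, for which the equation is nonlinear and the dual geometry has a quantum corrected volume.

The $1/4$-BPS backgrounds of such webs are determined by a Monge--Ampere equation with sources \cite{FS,Lunin}. Its solvability was studied perturbatively in \cite{GKMT,Lunin}. McOrist and Royston solved the smeared equation for three webs by Legendre transforming the Ricci-flat metrics on the singular, resolved and deformed conifold \cite{MR1,MR2}. They also matched the separation of the branes to the classical area of the resolving sphere. Among the problems they left open were asymptotically flat solutions, solutions with more branes, and complete localisation with its accompanying quantum corrections. Taub--NUT type Calabi--Yau metrics on $\C^n$ have since been constructed \cite{Li,Ma}, but these retain the duality isometry.

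In this paper we prove two results. Theorem 1 gives a localised, asymptotically flat solution for every algebraic web, with no restriction on charges, singularities or positions. Theorem 2, our main result, is an exact sum rule for its Kaluza--Klein modes. If the branes wrap curves $\Sigma_j$ at points $y_j$ of the transverse cylinder, these modes change the volume of the dual threefold by
\begin{equation}\label{main}
\delta V=2\pi^3\ell_s^6\sum_{i,j}I_{ij}\,\LL(y_i-y_j)~,\qquad
\LL(t+i\theta)=\sum_{k\ge1}\frac{1+k|t|}{k^3}\,e^{-k|t|}\cos k\theta~.
\end{equation}
Here $I_{ij}$ counts the intersections of $\Sigma_i$ with a generic translate of $\Sigma_j$, and $y$ is measured in units of the circle radius. The terms with $i\neq j$ reproduce the multiple cover formula \cite{CDGP,AM}. The terms with $i=j$ reproduce the four-loop correction \cite{GVZ,CDGP}. Both therefore follow from the two-derivative field equations in the NS5-brane frame. We are not aware of an earlier derivation of this kind, although the use of a periodic Green's function to sum instantons goes back to \cite{OV}. The existence proof builds on a matrix of second derivatives found by Streets and Warren \cite{SW} and on a regularity theorem of Savin \cite{Savin}.

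Several questions are not settled here. Our solutions are not in closed form, and we do not prove that they are unique, although \eqref{main} holds for every solution obeying the bounds of Theorem 1. Nor do we prove that a scaling limit returns the explicit metrics of \cite{MR2}. It would also be interesting to see whether the higher genus invariants arise from higher-derivative corrections to the same backgrounds.

\section{NS5-brane webs on a circle and their duals}

In this section we fix conventions, solve the linearised problem, state the existence theorem and define $\delta V$.

\subsection{The geometry of localised webs}

Let $z=(v,w)\in\C^2$ be the relatively transverse coordinates. The overall transverse space is the cylinder $Y=\C/2\pi i\mathbb{Z}$, with coordinate $y=x+i\theta=x^6+ix^7$. We use units in which $R_7=1$, so the dual radius is $\tilde R_7=\ell_s^2$. The background is \cite{Lunin,MR2}
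\begin{equation}\label{bg}
\begin{gathered}
ds^2=ds^2_{1,3}+A_{a\bar b}\,dz^ad\bar z^b+H|dy|^2~,\qquad e^{2\varphi}=g_s^2H~,\qquad H_3=i(\bar\partial-\partial)\omega~,\\
A_{a\bar b}=K_{a\bar b}~,\qquad H=\det A~,
\end{gathered}
\end{equation}
where $\omega$ is the Hermitian form of the six-dimensional metric, and subscripts on functions denote derivatives. Take distinct points $y_j=x_j+i\theta_j$ and non-constant polynomials $P_j$, with repeated factors describing stacks. For branes on $\{y_j\}\times\Sigma_j$, where $\Sigma_j=\{P_j=0\}$, the potential obeys
\begin{equation}\label{MA}
K_{y\bar y}+\det K_{a\bar b}=-\pi\sum_j\delta^{(2)}(y-y_j)f_j~,\qquad f_j=\ell_s^2\log|P_j|^2~.
\end{equation}
This is equation (2.3) of \cite{MR2}, whose potential is $K/2$. It gives each brane the flux $(2\pi\ell_s)^2$.

We write $\av{\cdot}$ for the average over $\theta$, and a hat for the non-zero modes, $\hat A=A-\av A$. We put $\Delta_z=\sum_a\partial_a\bar\partial_a$ and $\Delta=\partial_y\bar\partial_y+\Delta_z$. A ball of radius $s$ in $\C^2$, with any centre, is denoted $B_s$. Two functions measure proximity to the branes:
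\begin{equation}
r=\min_j\big(|x-x_j|^2+{\rm dist}(z,\Sigma_j)^2\big)^{1/2}~,\qquad
\Lambda(y)=1+\sum_j\Big(\log_+\frac1{|y-y_j|}\Big)^2~.
\end{equation}
Note that $\av\Lambda$ is bounded and that all powers of $\Lambda$ are locally integrable. Constants $C$ may depend on $P_j,y_j$ and $\ell_s$.

For $2\times2$ matrices let $[X,X']=\tr({\rm adj}(X)X')$. This is symmetric, is non-negative on non-negative matrices, and obeys $[X,X]=2\det X$. If $X$ is a complex Hessian in $z$, its adjugate is divergence free. For compactly supported $\zeta$ we then have
\begin{equation}\label{parts}
\int\zeta\,[X,u_{a\bar b}]\,d^4z=\int u\,[X,\zeta_{a\bar b}]\,d^4z~.
\end{equation}
We also use the Chern--Levine--Nirenberg inequalities \cite[Ch.~III]{Dem}. For plurisubharmonic $\phi$ they read
\begin{equation}\label{CLN}
\int_{B_s}\tr\phi_{a\bar b}\le Cs^2\osc_{B_{2s}}\phi~,\qquad
\int_{B_s}\det\phi_{a\bar b}\le C(\osc_{B_{2s}}\phi)^2~.
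\end{equation}

\subsection{The linearised field}

Write $K=|z|^2-2x^2+\phi$. Equation \eqref{MA} becomes
\begin{equation}\label{phieq}
\Delta\phi=-\pi\sum_j\delta^{(2)}(y-y_j)f_j-\nu~,\qquad \nu=\det\phi_{a\bar b}=\det(A-1)~.
\end{equation}
We first drop $\nu$ and solve using heat kernels.

On a complex line parallel to a coordinate axis, the derivative of $f_j$ is a sum of at most $\deg P_j$ simple poles. Hence
\begin{equation}\label{gradf}
\int_{B_s}|\nabla f_j|\le Cs^3
\end{equation}
on every ball. It follows that the positive measure $\Delta_zf_j$, which is a multiple of the area measure of $\Sigma_j$, has mass at most $Cs^2$ on $B_s$. So $f_j^\tau=e^{\tau\Delta_z}f_j$ and its Hessian $F_j^\tau=(f_j^\tau)_{a\bar b}$ satisfy
\begin{equation}\label{Ftau}
|\nabla^kf_j^\tau|\le \frac{C_k}{\tau^{k/2}}\quad(k\ge1)~,\qquad
0\le F_j^\tau\le\frac C\tau e^{-{\rm dist}(z,\Sigma_j)^2/2\tau}~,\qquad
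\int_{B_s}\tr F_j^\tau\le Cs^2~.
\end{equation}
The kernel of $e^{\tau\partial_y\bar\partial_y}$ on $Y$ is
\begin{equation}\label{ptau}
p_\tau(y)=\frac{e^{-x^2/\tau}}{2\pi\sqrt{\pi\tau}}\sum_{k\in\mathbb Z}e^{-k^2\tau/4+ik\theta}
\le C(\tau^{-1}+\tau^{-1/2})\,e^{-|y|^2/\tau}~,
\end{equation}
where $|y|$ is the distance on $Y$. The linearised potential and its Hessian are
\begin{equation}\label{lin}
\phi_1=\pi\sum_j\int_0^\infty p_\tau(y-y_j)f_j^\tau\,d\tau~,\qquad
E=\pi\sum_j\int_0^\infty p_\tau(y-y_j)F_j^\tau\,d\tau\ \ge0~.
\end{equation}
To make the first integral converge we subtract, for $\tau>1$, the linear Taylor polynomial of $f_j^\tau$ at $z=0$ multiplied by $p_\tau(0)$. This changes $\phi_1$ by an affine function of $z$.

Equations \eqref{Ftau} and \eqref{ptau} give $E\le C(1+\sum_j|y-y_j|^{-2})$, and $E\le C/r$ for $r\ge1$. We need one more bound. For $\tau\le s^2$ the oscillation of $f_j^\tau$ on $B_s$ is at most $C\log(2+s/\sqrt\tau)$, because $0\le\partial_\tau f_j^\tau\le C/\tau$. For $\tau\ge s^2$ it is within $Cs^2/\tau$ of an affine function there. Integrating over $\tau$ shows that, at fixed $y$ and for $s\ge1$,
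\begin{equation}\label{oscphi1}
\osc_{B_s}(\phi_1-\text{affine})\le C(s+\Lambda)~.
\end{equation}
Finally, the non-zero modes of the Green's function on $Y$ are
\begin{equation}\label{Ghat}
\hat G(y)=\pi\int_0^\infty\hat p_\tau(y)\,d\tau=\sum_{k\neq0}\frac1{|k|}e^{-|k||x|+ik\theta}~.
\end{equation}

\subsection{The nonlinear solution}

The following is proved in Appendix \ref{app}.

\medskip\noindent{\bf Theorem 1.} {\it For any $P_j$ and $y_j$, equation \eqref{MA} has a solution $K=|z|^2-2x^2+\phi_1+u$ with these properties.
\begin{itemize}
\item[(a)] The fields $u,A,H$ are smooth away from the branes and locally integrable everywhere. Equation \eqref{MA} holds in the sense of distributions.
\item[(b)] $1\le A\le C\big(1+\sum_j|y-y_j|^{-2}\big)$.
\item[(c)] $|\hat u|\le C\Lambda$. For each $y\ne y_j$ and each ball $B_s$ with $s\ge1$,
\[
\osc_{B_s}u\le C(\log s+\Lambda)~,\quad \int_{B_s}\tr(A-1+E)\le Cs^2(s+\Lambda)~,\quad\int_{B_s}\nu\le C(s+\Lambda)^2~.
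\]
\item[(d)] For large $r$, $|\nabla^mE|\le C_mr^{-1-m}$ when $m\geq0$, and $|\nabla^mu|\le C_mr^{-m}\log r$ when $m\ge1$.
\end{itemize}}

\noindent By (d), $A=1+E+O(r^{-2}\log r)$, so the background is asymptotically flat with constant dilaton. A periodic function of zero mean is bounded by any of its $\theta$-derivatives. Hence $\hat u$, $\hat A$ and $\hat E$ fall off faster than any power of $r$.

\subsection{The T-dual of the zero mode}

Averaging \eqref{MA} around the circle gives
\begin{equation}\label{zero}
\begin{gathered}
\tfrac14\av K_{xx}+\det\av A=-\tfrac12\sum_j\delta(x-x_j)f_j-J~,\\
J=\av{H}-\det\av A=\av{\det\hat A}~.
\end{gathered}
\end{equation}
Without $J$ this is the smeared equation of \cite{MR2}. The function $J$ is locally integrable, by (a) and by \eqref{CLN} applied to $\av K$.

Applying the Legendre transformation of \cite[\S2.3]{MR2} to $\av K$ gives the metric
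\begin{equation}\label{dual}
d\tilde s^2=\av{A_{a\bar b}}dz^ad\bar z^b+\av H dx^2+\av H^{-1}\Big[d\tilde x^7-\tfrac i4\big(\av K_{xa}dz^a-{\rm c.c.}\big)\Big]^2~,
\end{equation}
patched across the planes $x=x_j$ as in that paper. It is K\"ahler whether or not $J$ vanishes. Since $\av K$ has the same kinks as a smeared solution, the complex manifold is also the same. It is a partial resolution $X$ of the threefold $U_+U_-=\prod_jP_j(v,w)$, with the fixed curves of the circle action removed. The term $J$ corrects the condition for Ricci-flatness, as the higher-loop terms of the sigma model do \cite{NS}.

There are now two volumes to compare. The classical volume element of \eqref{dual} is $\det\av A\,d^4z\,dx\,d\tilde x^7$. The four-dimensional Einstein term, on the other hand, is multiplied by the integral of $e^{-2\varphi}\sqrt g=H/g_s^2$. In terms of the dual coupling $\tilde g_s^2=g_s^2\tilde R_7/R_7$, that integral is $\tilde g_s^{-2}\int\av H\,d^4z\,dx\,d\tilde x^7$. In a compactification this coefficient defines the quantum volume. Here both volumes are infinite, and we study their difference,
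\begin{equation}\label{dV}
\delta V=2\pi\tilde R_7\lim_{s\to\infty}\int\zeta_sJ\,d^4z\,dx~,\qquad \zeta_s(z)=\zeta(z/s)~.
\end{equation}
The cutoff $\zeta$ is any smooth function supported in the unit ball and equal to one near the origin.

\section{Summing the Kaluza--Klein modes}

Let $I_{ij}$ be the number of solutions of $P_i(z)=P_j(z-e)=0$ for generic $e\in\C^2$, counted with multiplicity. The case $i=j$ is included.

\medskip\noindent{\bf Theorem 2.} {\it For any solution with properties (a)--(d),
\begin{equation}\label{slice}
\lim_{s\to\infty}\int\zeta_sJ\,d^4z=\pi^2\ell_s^4\sum_{i,j}I_{ij}\re\Li_2\big(e^{-|x-x_i|-|x-x_j|+i(\theta_i-\theta_j)}\big)~,
\end{equation}
with convergence in $L^1(dx)$. The limit \eqref{dV} therefore exists, does not depend on $\zeta$, and equals \eqref{main}.}

\medskip\noindent Since $\hat A=\hat E+\hat u_{a\bar b}$, equation \eqref{parts} gives, at each $y$ with $x\neq x_j$,
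\begin{equation}\label{split}
\int\zeta_s\det\hat A\,d^4z=\int\zeta_s\det\hat E\,d^4z+\frac12\int\hat u\,[\hat A+\hat E,(\zeta_s)_{a\bar b}]\,d^4z~.
\end{equation}
The first term is of second order in the brane charges, and we evaluate it. The second contains all higher orders, and we show that it tends to zero.

\subsection{The second-order term}

The key identity is
\begin{equation}\label{bezout}
\int_{\C^2}[F_i^\tau,F_j^{\tau'}]\,d^4z=\pi^2\ell_s^4I_{ij}\qquad\text{for all }\tau,\tau'>0~.
\end{equation}
To prove it, recall the Poincar\'e--Lelong formula, by which $\frac i2\partial\bar\partial f_j$ is $\pi\ell_s^2$ times the current of integration on $\Sigma_j$. Everything is non-negative, so both Gaussian convolutions can be moved onto the second factor. The left side becomes
\[
\pi\ell_s^2\int_{\Sigma_i}\tfrac i2\partial\bar\partial f_j^{\tau+\tau'}~.
\]
This is a Gaussian average over $e$ of the same expression with $f_j(z-e)$ in place of $f_j^{\tau+\tau'}$. For almost every $e$, the Poincar\'e--Lelong formula on $\Sigma_i$ evaluates the integral as $\pi\ell_s^2I_{ij}$. This proves \eqref{bezout}.

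By \eqref{lin},
\begin{equation}
\int\zeta_s\det\hat E\,d^4z=\frac{\pi^2}2\sum_{i,j}\iint d\tau\,d\tau'\,\hat p_\tau(y-y_i)\hat p_{\tau'}(y-y_j)\int\zeta_s[F_i^\tau,F_j^{\tau'}]\,d^4z~.
\end{equation}
The innermost integral is bounded and tends to \eqref{bezout}. The function $\int|\hat p_\tau|\,d\tau$ has logarithmic growth at $y=0$ and decays exponentially in $|x|$, so it is square integrable on $Y$. Dominated convergence gives
\begin{equation}\label{second}
\int\zeta_s\det\hat E\,d^4z\ \longrightarrow\ \frac{\pi^2\ell_s^4}2\sum_{i,j}I_{ij}\,\hat G(y-y_i)\hat G(y-y_j)\qquad\text{in }L^1(Y)~.
\end{equation}
By \eqref{Ghat}, the average of this over $\theta$ is the right side of \eqref{slice}. Multiplying by $2\pi\tilde R_7=2\pi\ell_s^2$ and using
\begin{equation}
\int e^{-k|x|-k|x-t|}\,dx=\frac{1+k|t|}k\,e^{-k|t|}
\end{equation}
gives \eqref{main}.

We record a second consequence of \eqref{bezout}. For fixed $R$ and $s$,
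\begin{equation}\label{detEsmall}
\int_{|x|\le R}d^2y\int_{B_s}\det E\,d^4z\ \longrightarrow\ 0\quad\text{as the centre of $B_s$ goes to infinity.}
\end{equation}
Indeed, the mass of each integrable function $[F_i^\tau,F_j^{\tau'}]$ on $B_s$ tends to zero. By \eqref{Ftau} and \eqref{bezout} this mass is at most $C_s(1+\tau)^{-1}(1+\tau')^{-1}$. Since $\int p_\tau(y-y_j)(1+\tau)^{-1}d\tau\le C\Lambda$, dominated convergence applies.

\subsection{The absence of higher-order corrections}

The second derivatives of $\zeta_s$ are $O(s^{-2})$. To finish the proof it suffices to show that
\begin{equation}\label{goal}
\int_{Y\times\{|z|\le s\}}|\hat u|\,\big(|\hat A|+|\hat E|\big)=o(s^2)~.
\end{equation}
The branes have area of order $s^2$ in this region, so we must show that the integrand becomes small, on average, far out along them.

Define the tube $T(R,s)=\{r\le R,\ |z|\le s\}$. A holomorphic curve has area at least $\pi R^2$ in a ball of radius $R$ centred on it \cite[Ch.~III]{Dem}. So for $1\le R\le s$ the projection of the tube to $\C^2$ is covered by $C(s/R)^2$ balls of radius $2R$ whose centres are at least $R$ apart. In particular $T(R,s)$ has volume at most $CR^3s^2$, and this is also clear when $R\ge s$. We proceed in three steps, each at fixed $R$.

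{\it Step 1: $\int_{T(R,s)}\nu=o(s^2)$.} Choose $R'\ge R+2$ and cover the projection of the tube as above, at scale $R'$. Let $\chi\geq0$ be a cutoff at scale $R'$ which equals one on one of these balls. We have $\nu-\det E=\frac12[A-1+E,u_{a\bar b}]$. Apply \eqref{parts}, after subtracting a constant from $u$, and use (c):
\begin{equation}
\int\chi\,\nu\,d^4z\le\int\chi\det E\,d^4z+C(\log R'+\Lambda)(R'+\Lambda)~.
\end{equation}
Integrate over the bounded range of $y$ in the tube and sum over the $C(s/R')^2$ balls. The first terms sum to $o(s^2)$ by \eqref{detEsmall}. Hence
\[
\limsup_{s\to\infty}s^{-2}\int_{T(R,s)}\nu\le C_R\frac{\log R'}{R'}~,
\]
and $R'$ is arbitrary.

{\it Step 2: $\int_{T(R,s)}|\hat u|=o(s^2)$.} We have $\Delta\hat u=-\hat\nu$, and $\hat u$ is tempered by (c). On each non-zero Fourier mode $\Delta$ is a massive operator, so $\hat u=\hat{\mathcal G}*\nu$. The kernel $\hat{\mathcal G}$ is the integral over $\tau$ of $\hat p_\tau$ times the heat kernel of $\C^2$. It is integrable and decays exponentially in $|(x,z)|$.

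Split the kernel at $|(x,z)|=R'$. The inner part contributes at most $C\int_{T(R+R',s+R')}\nu$, which is $o(s^2)$ by Step 1. By (c), $\nu$ has bounded mass on unit cells. The outer part therefore contributes at most $Ce^{-cR'}$ pointwise, and $C_Re^{-cR'}s^2$ in total. Again $R'$ is arbitrary.

{\it Step 3: the tube contributes $o(s^2)$ to \eqref{goal}.} Where $|x-x_j|\ge\beta$ for all $j$, property (b) and the bound on $E$ give $|\hat A|+|\hat E|\le C/\beta^2$, and Step 2 applies. On the remaining strips, (c) gives $|\hat u|\le C\Lambda$ and $\int_{B_1}(|\hat A|+|\hat E|)\le C\Lambda$. They contribute at most $C_Rs^2\int_{\rm strips}\Lambda^2\,d^2y$, and the last integral tends to zero with $\beta$.

Outside the tube, for large $R$, property (d) bounds the integrand of \eqref{goal} by $Cr^{-4}$. Summing over dyadic shells in $r$ gives at most $Cs^2/R$. Letting $s\to\infty$ and then $R\to\infty$ proves \eqref{goal}, and with it Theorem 2.

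\subsection{Comparison with the worldsheet}

For a compact Calabi--Yau threefold, the exact K\"ahler potential of the K\"ahler moduli is minus the logarithm of a quantum volume \cite{CDGP,AM}. We take the formula from \cite[eq.~(2.19)]{JKLMR} and normalise it so that its leading term is the classical volume:
\begin{equation}\label{quantum}
V_{\rm quantum}=V_{\rm classical}+4\pi^3\ell_s^6\Big[\sum_\beta n_\beta\,\LL(t_\beta+ib_\beta)-\frac{\chi}2\,\zeta(3)\Big]~.
\end{equation}
Here $n_\beta$ are the genus zero instanton numbers, $t_\beta$ is the area of the class $\beta$ divided by $2\pi\ell_s^2$, and $b_\beta$ is its $B$-field angle.

To compare this with \eqref{main}, take a generic web. By this we mean that the $x_j$ are distinct, and the $\Sigma_j$ are smooth curves of degree $n_j$ which cross transversally, with no triple points and with all asymptotic directions distinct. Then $X$ is smooth, and B\'ezout's theorem gives
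\begin{equation}
I_{ij}=n_in_j\quad(i\ne j)~,\qquad I_{jj}=n_j(n_j-1)~.
\end{equation}
For the second formula, note that $P_j(z)-P_j(z-e)$ has degree $n_j-1$ and shares no zero at infinity with $P_j$.

The compact holomorphic curves of $X$ are rigid spheres, one over each point of $\Sigma_i\cap\Sigma_j$. Each is swept out by the dual circle between $x_i$ and $x_j$. By \eqref{dual} its area is $2\pi\tilde R_7|x_i-x_j|$, so $t=|x_i-x_j|$. The standard dictionary identifies $\theta_i-\theta_j$ with its $B$-field angle \cite{Uranga}. The Euler number of $X$ is that of the fixed locus of the circle action,
\[
\chi(X)=\sum_j\chi(\Sigma_j)=\sum_j(2n_j-n_j^2)~.
\]
With $n=\sum_jn_j$, equation \eqref{main} becomes
\begin{equation}\label{match}
\delta V=4\pi^3\ell_s^6\Big[\sum_{\rm spheres}\LL(t+ib)-\frac{\chi(X)-n}2\,\zeta(3)\Big]~.
\end{equation}

This is the correction in \eqref{quantum}, with $\chi$ replaced by $\chi(X)-n$. The shift is the Gauss--Bonnet boundary term of the $n$ non-compact ends: $2\pi(\chi(X)-n)$ is the total curvature of the curves $\Sigma_j$. For one straight brane $\chi(X)=n=1$, and there is no correction, as expected for the product of $\C$ with Taub--NUT space. No constant has been adjusted to obtain \eqref{match}.

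\section{Unsmearing the conifolds}

We now specialise to the two webs of \cite{MR2}. In both cases Theorem 1 supplies a localised, asymptotically flat solution for all values of the parameters.

\subsection{The resolved conifold}

Take $P_1=v$ and $P_2=w$, so that $I_{12}=1$ and $I_{11}=I_{22}=0$. Let the branes be separated by $\Delta y$ along the line and by an angle $b$ around the circle. Restoring $R_7$, the resolution parameter $a$ is related to the separation by $\Delta y=2a^2/\tilde R_7$ \cite{MR2}. We find
\begin{equation}\label{resolved}
\delta V=4\pi^3\ell_s^6\re\big[\Li_3(q)+t\Li_2(q)\big]~,\qquad q=e^{-t+ib}~,\qquad t=\frac{\Delta y}{R_7}=\frac{2a^2}{\ell_s^2}~.
\end{equation}
The $k$-th Kaluza--Klein mode supplies the $k$-fold cover of the sphere. The angle $b$, which smearing removes, completes the K\"ahler modulus. For stacks $P_1=v^m$ and $P_2=w^n$ the result is multiplied by $mn$.

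Moving the branes past one another sends $t\to-t$ and flops the sphere. The triple intersection form changes by the cube of the class of the sphere, which gives the classical volume a non-analytic term
\[
\tfrac1{12}(2\pi\ell_s^2|t|)^3=4\pi^3\ell_s^6\cdot\tfrac16|t|^3~.
\]
Differentiating the series in \eqref{main} gives, for either sign of $t$,
\begin{equation}
\partial_t\Big(\LL(t+ib)+\frac{|t|^3}6\Big)=t\log\Big|2\sinh\frac{t+ib}2\Big|~.
\end{equation}
The right side is analytic unless the two branes sit at the same point of $Y$. The Kaluza--Klein modes thus cancel the classical non-analyticity, reproducing the smoothing of the flop by the $B$-field \cite{Witten}.

\subsection{The deformed conifold}

The diamond web is the single curve $P=vw+\frac12\varepsilon^2$. The difference $P(z)-P(z-e)$ is linear, so $I_{11}=2$ and
\begin{equation}\label{deformed}
\delta V=4\pi^3\ell_s^6\,\zeta(3)~.
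\end{equation}
This is independent of $\varepsilon$, as it must be for a complex structure modulus. It also equals the value of \eqref{resolved} at $q=1$, so the correction is continuous through the conifold transition. On one branch it is the sum over covers of a vanishing sphere. On the other it is the four-loop term produced by the change of Euler number from $2$ to $0$.

\appendix

\section{Proof of existence}\label{app}

Here we prove Theorem 1. We solve a problem with smooth sources on a finite cylinder, obtain estimates independent of the regulator, and pass to the limit.

\subsection{Differential inequalities}

Let $K$ be a smooth solution of $K_{y\bar y}+H=-S$ with $A>0$ and $S_{a\bar b}\ge0$. The linearised operator is
\[
L=\partial_y\bar\partial_y+HA^{a\bar b}\partial_a\bar\partial_b~.
\]
In this subsection covectors on $\C^2$ are measured with $A$, and $\|X\|^2=\tr(A^{-1}XA^{-1}X^\dagger)$. Differentiating the equation along a constant $(1,0)$-vector $V$ gives
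\begin{equation}\label{LK}
LK_V=-S_V~,\qquad LK_{V\bar V}=-S_{V\bar V}+H\|A_V\|^2-\frac{|H_V|^2}H~,
\end{equation}
where $A_V=\partial_VA$. Note that $|H_V|^2\le2H^2\|A_V\|^2$.

{\it A lower bound.} Fix a constant covector $n$. Let $N=|n|^2$, and define the vector field $e$ by $A_{a\bar b}e^a=\overline{n_b}$. For constant $e'$,
\[
2\re n(e')-A_{e'\bar e'}=N-A_{a\bar b}(e'-e)^a\overline{(e'-e)^b}~.
\]
Apply $L$ and then set $e'$ equal to $e$ at the point in question. The derivatives of $e$ contribute a sum of squares. Since $A_{c\bar b}\partial_ae^c=-(A_e)_{a\bar b}$, one part of this sum is $H\|A_e\|^2$. By \eqref{LK},
\begin{equation}\label{LN}
LN\ge S_{e\bar e}+|H_e|^2/H\ge0~.
\end{equation}

{\it An upper bound.} Now fix a constant vector $e\in\C^2$ and a smooth function $c$. Set
\begin{equation}
h=\frac{K_{e\bar y}+c}H~,\qquad Q=A_{e\bar e}+H|h|^2~,\qquad V=e+h\,\partial_y~,\qquad\sigma=c_y-S_e~.
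\end{equation}
For constant $h'$ and $V'=e+h'\partial_y$ we have the identity
\begin{equation}\label{frozen}
K_{V'\bar V'}+|h'|^2S+2\re(\bar h'c)=Q-H|h'-h|^2~.
\end{equation}
Apply $L$, set $h'=h$, and use \eqref{LK} together with $Hh_y=\sigma-H_V$. The result is
\begin{align}\label{LQ}
LQ={}&H\|A_V\|^2+H\big(|h_{\bar y}|^2+H|\partial h|^2+H|\bar\partial h|^2\big)+\frac{|H_V-\sigma|^2-|H_V|^2}H\nonumber\\
&-S_{e\bar e}+|h|^2[A,S_{a\bar b}]+2\re\,\bar h\big(\sigma_{\bar y}+[A,c_{a\bar b}]\big)~,
\end{align}
where $\partial$ and $\bar\partial$ act on $z$. The third term is at least $-H\|A_V\|^2-|\sigma|^2/H$, so
\begin{equation}\label{LQ2}
LQ\ge-|\sigma|^2/H-S_{e\bar e}+2\re\,\bar h\big(\sigma_{\bar y}+[A,c_{a\bar b}]\big)~.
\end{equation}

Suppose next that $S=c=0$ on an open set. Differentiating \eqref{frozen} and the relation $K_{e\bar y}+hK_{y\bar y}=0$ gives
\[
Q_{\bar y}=H(h_{\bar e}+\bar hh_{\bar y})~,\qquad Q_a=(A_V)_{a\bar e}+H\bar hh_a~.
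\]
By the Cauchy--Schwarz inequality,
\[
|Q_{\bar y}|^2\le QH\big(|h_{\bar y}|^2+H|\bar\partial h|^2\big)~,\qquad
H|\partial Q|^2\le QH\big(\|A_V\|^2+H|\partial h|^2\big)~.
\]
The right sides add up to $Q\,LQ$, so $L\log Q\ge0$. This property is preserved under sums. Summing over $e=\partial_v,\partial_w$ we obtain
\begin{equation}\label{logQ}
L\log\QQ\ge0\quad\text{where }S=0~,\qquad \QQ=\tr A+H^{-1}\sum_a|K_{a\bar y}|^2~.
\end{equation}
Without sources, the subsolution property of $Q$ is due to \cite{SW}, and it has a Hermitian--Einstein interpretation \cite{GJS}.

\subsection{A regularised problem}\label{reg}

Let $\delta$ be small, $\epsilon=e^{-1/\delta}$ and $D=\{|x|<1/\delta\}\subset Y$. From now on $C$ is independent of $\delta$.

Let $\rho_j\ge0$ be a radial bump function of mass $\pi$ and radius $\epsilon$, centred at $y_j$. Let $f_{j,\delta}$ be the radial mollification of $f_j$ at scale $\delta$. It is plurisubharmonic and equals $f_j$ at distance greater than $\delta$ from $\Sigma_j$. By \eqref{gradf}, $|\nabla^kf_{j,\delta}|\le C_k\delta^{-k}$ for $k\ge1$. Define $G_j$ by $(G_j)_{y\bar y}=-\rho_j$ in $D$ and $G_j=0$ on $\partial D$.

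We solve $K_{y\bar y}+H=-S$ on $D\times\C^2$ by the continuity method, with
\begin{equation}
S=\lambda\sum_j\rho_jf_{j,\delta}~,\qquad K=|z|^2-2x^2+\phi~,\qquad\phi=\lambda\sum_jG_jf_{j,\delta}+\psi~,\qquad 0\le\lambda\le1~.
\end{equation}
The unknown $\psi$ vanishes on the boundary and has finite $C^{2,\alpha}$ norm, and $A$ is required to be uniformly positive. At $\lambda=0$ we take $\psi=0$.

For any such solution the coefficients of $L$ are bounded. The maximum principle then holds for bounded subsolutions on products with $\C^2$, as one sees by subtracting a small multiple of the supersolution $|z|^2+C'(\delta^{-2}-x^2)$, with $C'$ large. With Schauder theory this makes $L$ invertible, so the set of solvable $\lambda$ is open. It also shows that all derivatives of $\psi$ are bounded. For closedness we need estimates uniform in $\lambda$.

On the boundary $A=1$, so \eqref{LN} gives $A\ge1$ everywhere. In particular $H\geq1$ and $\tr A\le2H$.

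The function $\phi_a$ is bounded, vanishes on the boundary and obeys $L\phi_a=-S_a$. Hence $|\phi_a|\le C\delta^{-1}\sum_jG_j$. This gives $|K_{a\bar y}|\le C/\delta$ and $\QQ\le C\delta^{-2}$ on the boundary. In the interior, \eqref{LQ2} with $c=0$ gives
\[
L\QQ\ge-C\big(\delta^{-2}\epsilon^{-4}+\delta^{-1}\epsilon^{-3}\sqrt\QQ\big)
\]
on the discs $|y-y_j|\le\epsilon$, and $L\QQ\ge0$ elsewhere. The Dirichlet potential in $D$ of a unit density on these discs is at most $C\epsilon^2/\delta$. Therefore
\[
\sup\QQ\le C\delta^{-3}\epsilon^{-2}+C\delta^{-2}\epsilon^{-1}\sqrt{\sup\QQ}~,
\]
that is,
\begin{equation}\label{crude}
\QQ\le C\delta^{-4}\epsilon^{-2}~.
\end{equation}

For H\"older continuity we follow \cite{SW}. With constant $c$, the quantity $Q$ is a Hermitian form $W$ in $(e,c)\in\C^3$, of determinant $\det A/H=1$. It is bounded by \eqref{crude}. By \eqref{LQ2}, $LW$ is bounded below for each fixed $(e,c)$. These are the inputs of the Evans--Krylov oscillation argument \cite[\S4]{SW}, \cite[\S17.4]{GT}, with $\log\det W=0$ serving as the concave equation. So $W$ obeys an interior H\"older estimate.

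On the boundary, $K_{a\bar y}$ is proportional to the normal derivative of $\phi_a$, which is H\"older continuous by Krylov's boundary estimate \cite[Thm.~9.31]{GT}. For a boundary point $p_0$, a standard barrier then gives $W(p)\le W(p_0)+C_\delta|p-p_0|^\alpha$. The condition $\det W=1$ turns this into a two-sided bound. Thus $A$ is H\"older continuous up to the boundary, uniformly in $\lambda$.

Finally $\psi_{y\bar y}=1-H$ bounds $\psi$, and Schauder estimates for $\Delta\psi=1-H+\Delta_z\psi$ bound it in $C^{2,\alpha}$. Higher derivatives follow by differentiating the equation. The set of solvable $\lambda$ is closed, and from now on $\lambda=1$.

\subsection{Estimates for the potential}

We have $\Delta\phi=-S-\nu$, with $\nu\ge0$ because $A\ge1$. Using the heat semigroup with Dirichlet conditions, write $\phi=\phi_1+u$, where
\begin{equation}
\phi_1=\int_0^\infty e^{\tau\Delta}S\,d\tau~,\qquad u=\int_0^\infty U_\tau\,d\tau~,\qquad U_\tau=e^{\tau\Delta}\nu\ge0~.
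\end{equation}
The Dirichlet kernel on $D$ lies between $0$ and $p_\tau$. By the method of images, its gradient has $L^1$ norm at most $C\tau^{-1/2}$, and supremum at most $C/\tau$ for $\tau\ge1$. Averaging over a disc of radius $\epsilon$ increases $\Lambda$ by at most a constant factor. So the regularised $\phi_1$ still obeys \eqref{oscphi1}, and its Hessian $E$ still obeys $E\le C/r$ for $r\ge1$. By \eqref{Ftau} we also have $|(\phi_1)_{a\bar y}|\le C$ where all $|x-x_j|\ge1$.

For $s\ge1$ let $M(s)$ be the smallest constant such that
\[
\int_{B_{s'}}\nu\,d^4z\le M(s)(s'+\Lambda)^2
\]
for every $y$ and every ball of radius $s'\ge s$. Split $u=u_{<s}+u_{>s}$ at $\tau=s^2$. Summing the Gaussian over balls gives
\begin{equation}\label{Utau}
U_\tau+\sqrt\tau\,|\nabla U_\tau|\le\frac{CM(s)}\tau\quad(\tau\ge s^2)~,\qquad \avg_{B_{2s}}u_{<s}\le CM(s)~.
\end{equation}
For the second bound, the $z$-average of $e^{\tau\Delta_z}\nu$ is at most $CM(s)s^{-4}(s+\Lambda)^2$ when $\tau\le s^2$. We then integrate over $Y$ and $\tau$, using $\int_0^{s^2}p_\tau\,d\tau\le C(s+\log_+|y|^{-1})$.

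Now fix $y$ and a ball $B_{4s}$, and split $u$ at scale $2s$. By \eqref{oscphi1} and \eqref{Utau}, we can subtract an affine function of $z$ from $\phi$ so that it is bounded below on $B_{4s}$ by $-C(s+\Lambda+M(2s))$, and has average at most $C(s+\Lambda+M(2s))$. Since $\phi$ is plurisubharmonic, the same quantity bounds its oscillation on $B_{2s}$. Then \eqref{CLN} gives
\begin{equation}\label{boot}
M(s)\le C_0\big(1+M(2s)/s\big)^2~,
\end{equation}
with $C_0\geq1$ independent of $\delta$.

At fixed $\delta$ the oscillation of $\phi$ on $B_s$ grows only logarithmically, so $M(s)\to0$ as $s\to\infty$. If $s\ge4C_0$ and $M(2s)\le4C_0$, then \eqref{boot} gives $M(s)\le4C_0$. Descending through dyadic scales we reach $M(4C_0)\le4C_0$, and hence $M(1)\le C$.

It follows from \eqref{Utau} that
\begin{equation}\label{ubounds}
|\nabla u_{>s}|\le C/s~,\qquad 0\le u_{>1}-u_{>s}\le C\log s~,\qquad 0\le u_{<1}\le C\Lambda~.
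\end{equation}
The last bound uses $\phi\le\avg_{B_1}\phi$ and \eqref{oscphi1}. Where $E$ is bounded, the same argument removes the factor $\Lambda$. Thus $u_{<1}$ is uniformly bounded for $r\ge2$, and on each compact set away from the branes. These bounds and \eqref{CLN} prove (c), uniformly in $\delta$.

Next take a point with $r$ large, and a ball of radius $r/2$ around it in the covering space, which we require to lie over $D$. There $E$ is harmonic, so $|\nabla^mE|\le C_mr^{-1-m}$. By \eqref{ubounds} the oscillation of $u$ is at most $C\log r$. The equation for $u$ is
\begin{equation}\label{ueq}
u_{y\bar y}+{\det}^+(1+E+u_{a\bar b})=1+\tr E~,
\end{equation}
where $\det^+$ is the determinant on non-negative matrices and zero otherwise.

We use Savin's theorem \cite{Savin}. It applies to an equation $F(D^2u,p)=0$ in which $F$ is continuous, is non-decreasing in $D^2u$, vanishes at $D^2u=0$, and is $C^2$ and uniformly elliptic near there. It states that a solution with sufficiently small supremum on a ball is small in $C^{2,\alpha}$ on the ball of half the radius.

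Rescale lengths by $r$ and $u$ by $r^2$. The inverse function theorem gives a solution $u_0$ of \eqref{ueq} whose derivatives are all of the size of $\det E$, namely $O(r^{-2})$. Up to a constant, $u-u_0$ is $O(r^{-2}\log r)$, so Savin's theorem applies to it. Linear Schauder estimates then bound every derivative of $u$ by $C_mr^{-2}\log r$. Undoing the rescaling gives (d). In particular there is an $x_0$, independent of $\delta$, such that
\begin{equation}\label{outer}
\QQ\le C\quad\text{on }|x|=x_0~.
\end{equation}

\subsection{Estimates near the source locus}

We first bound $\QQ$ away from the planes $y=y_j$. Let
\[
\Gamma_j=C-\log|2\sinh\tfrac12(y-y_j)|^2~,
\]
with $C$ so large that $\Gamma_j\ge2\log_+|y-y_j|^{-1}$ for $|x|\le x_0$. Put $\beta=2\delta\log(1/\delta)$, so that \eqref{crude} reads $\QQ\le C\epsilon^{-2(1+\beta)}$. Apply the maximum principle to \eqref{logQ} on $|x|\le x_0$, with the $\epsilon$-discs removed. Using \eqref{outer}, we get
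\[
\log\QQ\le C+(1+\beta)\sum_j\Gamma_j~.
\]
Since $\beta\log(1/\delta)$ is bounded,
\begin{equation}\label{sharp}
\QQ\le C\Big(1+\sum_j|y-y_j|^{-2}\Big)\qquad\text{where $|x|\le x_0$ and all }|y-y_j|\ge\delta^6~.
\end{equation}

It remains to control the solution on the planes $y=y_j$, away from the curves. Fix $j$, drop it from the notation and put $y_j=0$. Work on a small fixed disc $|y|\le r_0$, with $\xi=\log(1/|y|)\ge1$. Let $g$ be the radial solution of $g_{y\bar y}=-\rho$ which equals $-\log|y|^2$ for $|y|\ge\epsilon$. It obeys $|g_{\bar y}|\le1/|y|$.

Let $\QQ'$ be the sum of $Q$ over $e=\partial_v,\partial_w$, with $c=-g_{\bar y}(f_\delta)_e$. This choice makes $\sigma=0$. Where $d={\rm dist}(z,\Sigma)>\delta$, the function $K-gf$ solves the source-free equation with the same $A$, and $\QQ'$ is its $\QQ$. Thus $L\log\QQ'\ge0$ there. We bound $\QQ'$ in three steps.

{\it Step 1: a bound polynomial in $1/\delta$.} From $\tr A\le2H$ we get $|h|\tr A\le\sqrt2\,\QQ'$. So \eqref{LQ2} gives
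\[
L\QQ'\ge-C\delta^{-2}\rho-C\delta^{-3}|g_{\bar y}|\,\QQ'~.
\]
For $|y|\ge\delta^4$, equation \eqref{sharp} gives $\QQ'\le C\delta^{-10}$. On the disc $|y|\le\delta^4$ put $\gamma=1+g+\log\delta^8\ge1$ and $m=\sup\QQ'/\gamma$. The Dirichlet potential of $\gamma|g_{\bar y}|$ on this disc is at most $C\delta^4$. The maximum principle gives $m\le C\delta^{-10}+C\delta m$, and hence
\begin{equation}\label{poly}
\QQ'\le C\delta^{-10}\xi\qquad\text{for }0<|y|\le r_0~.
\end{equation}
For $|y|\le\delta^6$ the right side is at most $C|y|^{-2}$. Combining this with \eqref{sharp}, we have $\tr A\le C_1|y|^{-2}$ on the whole disc.

{\it Step 2: a uniform bound with logarithmic growth.} Set
\[
\Psi=\log(2\xi+\varrho)~,\qquad\varrho=\big(\xi^2+\kappa(1+|z|^2)\big)^{1/2}~.
\]
Direct differentiation gives
\[
\Psi_{\xi\xi}\le-\frac3{(2\xi+\varrho)^{2}}~,\qquad
\Psi_{a\bar b}\le\frac{3\kappa}{2(2\xi+\varrho)^{2}}\,\delta_{ab}~.
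\]
Since $\Psi_{y\bar y}=\Psi_{\xi\xi}/4|y|^2$, we have $L\Psi<0$ when $\kappa<1/2C_1$. With $n=\deg P$ and $k=10n+3$, consider
\[
\Phi=\log\QQ'+5\log|P|^2-k\Psi\qquad\text{on }\{0<|y|<r_0,\ d>\delta\}~.
\]
Then $L\Phi>0$. At fixed $\delta$ the function $\QQ'$ is bounded, so $\Phi\to-\infty$ as $y\to0$ or $z\to\infty$. The supremum of $\Phi$ is therefore attained on the rest of the boundary.

There we use $|P|^2\le C\min(1,d^2)(1+|z|^2)^n$. On $d=\delta$, equation \eqref{poly} gives $\Phi\le C$. On $|y|=r_0$, equations \eqref{sharp} and \eqref{gradf} give $\QQ'\le C(1+d^{-2})$, and again $\Phi\le C$. So on any fixed closed ball $B\subset\C^2\setminus\Sigma$ we have $\QQ'\le C_B\,\xi^k$.

{\it Step 3: removing the logarithm.} Let $\chi$ be the quadratic function which equals one at the centre of $B$ and vanishes on $\partial B$. Consider the maximum of
\[
\log\QQ'+2\log\chi+|y|
\]
on $\{|y|\le r_0\}\times B$. If it lies on $|y|=r_0$, it is bounded. It cannot lie on $y=0$, where $|y|$ has a conical minimum and the other terms are smooth. At an interior maximum, applying $L$ gives
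\[
\frac1{4|y|}\le \frac{C_B\tr A}{\chi^2}\le \frac{C_B\,\xi^{2k}}{\chi^2\QQ'}~.
\]
Since $|y|\xi^{2k}$ is bounded, so is $\chi^2\QQ'$. Thus $\QQ'$ is bounded uniformly in $\delta$ near every point with $y=y_j$ and $P_j\neq0$.

\subsection{Removing the regulator}

Near every point away from the branes we now have a source-free potential, either $K$ or $K-gf$, whose form $W$ is bounded uniformly in $\delta$. The interior estimate of section \ref{reg} gives a uniform H\"older bound on $A$. Subtract the constant $u_{>1}(0,0)$ from $u$. By \eqref{ubounds} and the remark following it, $u$ is then locally bounded away from the branes. Schauder estimates for $\Delta u=-\nu$, followed by differentiation of \eqref{ueq}, bound all its derivatives there.

As $\delta\to0$ the regularised $E$ converges to \eqref{lin} away from the branes, by dominated convergence. The convergence is smooth because $E$ is harmonic. Along a subsequence, $u$ therefore converges smoothly away from the branes to a solution of \eqref{ueq}. The bounds (b), (c) and (d) pass to the limit.

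Finally, (c) bounds the $z$-integrals of $|u|$ and $\nu$ over any fixed ball by a multiple of $\Lambda^2$, which is locally integrable in $y$. So $u$ and $\nu$ converge in $L^1_{\rm loc}(Y\times\C^2)$, and no mass concentrates on the branes. Hence $\Delta u=-\nu$ holds everywhere as distributions. Adding the linearised solution \eqref{lin} gives \eqref{phieq} with exactly the prescribed sources. This proves (a) and completes the proof of Theorem 1.

\begin{thebibliography}{99}\small
\bibitem{BSV} M.~Bershadsky, V.~Sadov and C.~Vafa, ``D-strings on D-manifolds,'' hep-th/9510225.
\bibitem{GHM} R.~Gregory, J.~A.~Harvey and G.~W.~Moore, ``Unwinding strings and T-duality of Kaluza--Klein and H-monopoles,'' hep-th/9708086.
\bibitem{Tong} D.~Tong, ``NS5-branes, T-duality and worldsheet instantons,'' hep-th/0204186.
\bibitem{HJ} J.~A.~Harvey and S.~Jensen, ``Worldsheet instanton corrections to the Kaluza--Klein monopole,'' hep-th/0507204.
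\bibitem{FS} A.~Fayyazuddin and D.~J.~Smith, ``Localized intersections of M5-branes and four-dimensional superconformal field theories,'' hep-th/9902210.
\bibitem{Lunin} O.~Lunin, ``Brane webs and 1/4-BPS geometries,'' arXiv:0802.0735.
\bibitem{GKMT} A.~Gomberoff, D.~Kastor, D.~Marolf and J.~Traschen, ``Fully localized brane intersections: the plot thickens,'' hep-th/9905094.
\bibitem{MR1} J.~McOrist and A.~B.~Royston, ``Relating conifold geometries to NS5-branes,'' arXiv:1101.3552.
\bibitem{MR2} J.~McOrist and A.~B.~Royston, ``T-dualising the deformed and resolved conifold,'' arXiv:1107.5895.
\bibitem{Li} Y.~Li, ``SYZ geometry for Calabi--Yau 3-folds: Taub--NUT and Ooguri--Vafa type metrics,'' arXiv:1902.08770.
\bibitem{Ma} T.~Ma, ``New Calabi--Yau metrics of Taub--NUT type on $\C^{N+1}$,'' arXiv:2601.06756.
\bibitem{CDGP} P.~Candelas, X.~de la Ossa, P.~S.~Green and L.~Parkes, ``A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory,'' Nucl.\ Phys.\ B359 (1991) 21.
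\bibitem{AM} P.~S.~Aspinwall and D.~R.~Morrison, ``Topological field theory and rational curves,'' hep-th/9110048.
\bibitem{GVZ} M.~T.~Grisaru, A.~E.~M.~van de Ven and D.~Zanon, ``Four-loop $\beta$-function for the $N=1$ and $N=2$ supersymmetric nonlinear sigma model in two dimensions,'' Phys.\ Lett.\ B173 (1986) 423.
\bibitem{OV} H.~Ooguri and C.~Vafa, ``Summing up D-instantons,'' hep-th/9608079.
\bibitem{SW} J.~Streets and M.~Warren, ``Evans--Krylov estimates for a nonconvex Monge--Amp\`ere equation,'' arXiv:1410.2911.
\bibitem{Savin} O.~Savin, ``Small perturbation solutions for elliptic equations,'' Comm.\ Partial Differential Equations 32 (2007) 557.
\bibitem{Dem} J.-P.~Demailly, {\it Complex Analytic and Differential Geometry}.
\bibitem{NS} D.~Nemeschansky and A.~Sen, ``Conformal invariance of supersymmetric $\sigma$-models on Calabi--Yau manifolds,'' Phys.\ Lett.\ B178 (1986) 365.
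\bibitem{JKLMR} H.~Jockers, V.~Kumar, J.~M.~Lapan, D.~R.~Morrison and M.~Romo, ``Two-sphere partition functions and Gromov--Witten invariants,'' arXiv:1208.6244.
\bibitem{Uranga} A.~M.~Uranga, ``Brane configurations for branes at conifolds,'' hep-th/9811004.
\bibitem{Witten} E.~Witten, ``Phases of $N=2$ theories in two dimensions,'' hep-th/9301042.
\bibitem{GJS} M.~Garcia-Fernandez, J.~Jordan and J.~Streets, ``Non-K\"ahler Calabi--Yau geometry and pluriclosed flow,'' arXiv:2106.13716.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer (2001).
\end{thebibliography}

\end{document}
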